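\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Short Proofs of Connectedness for Hessenberg Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hessenberg varieties, connectedness, rational curves}
\subjclass[2020]{Primary 14M15; Secondary 14L35}

\begin{abstract}
We give short proofs of two theorems of Precup: the connectedness criterion for
semisimple Hessenberg varieties, and the rational connectedness of nilpotent
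ones. In the first, a single regular function replaces the affine paving and
its dimension formula. In the second, a fixed sequence of one-parameter
subgroups replaces the induction over Schubert cells.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives direct proofs of the two connectedness theorems of Precup
\cite{P15} for the Hessenberg varieties of De Mari, Procesi and Shayman
\cite{dMPS}. Only textbook facts about reductive groups and projective
varieties are assumed.

Throughout, $G$ is a connected complex reductive group with Lie algebra $\fg$,
and $B$ is a Borel subgroup with Lie algebra $\fb$. We write $g\cdot X$ for the
adjoint action and regard $\B=G/B$ as the variety of Borel subalgebras of
$\fg$. A $\fb$-submodule $H$ with $\fb\subseteq H\subseteq\fg$ is called a
Hessenberg space. Together with an element $X\in\fg$, it determines the
Hessenberg variety
\[
   \B(X,H)=\{g\cdot\fb\in\B : g^{-1}\cdot X\in H\}.
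\]

Consider first a semisimple element $S$. For a simple root $\alpha$, let
$\fg(\alpha)$ be the simple ideal of $\fg$ containing the root space
$\fg_\alpha$. Let $\Delta_S$ be the set of simple roots $\alpha$ with
$[S,\fg(\alpha)]\neq0$. The criterion, proved as Theorem \ref{connS}, reads as
follows.

\begin{THM}\label{A}
For $S\in\fg$ semisimple, $\B(S,H)$ is connected exactly when
$\fg_{-\alpha}\subseteq H$ for every $\alpha\in\Delta_S$. In particular, if the
root system is irreducible and $S$ is not central, then $\B(S,H)$ is connected
exactly when $H$ contains every negative simple root space.
\end{THM}

The second sentence is \cite[Theorem 1]{P15}. Irreducibility is used there
implicitly and cannot simply be dropped (Remark \ref{reducible}). The first
sentence is the form of the criterion that holds for all reductive groups. The
case of regular $S$ goes back to \cite[Corollary 9(i)]{dMPS} and
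\cite[Appendix A]{AT}.

The proof in \cite{P15} counts the zero-dimensional cells of an affine paving.
It needs the paving theorem and dimension formula of \cite{P13}, minimal coset
representatives, and Kostant's characterization of inversion sets. We use none
of these. When $H$ omits $\fg_{-\alpha}$, the corresponding fundamental weight
defines a regular function on $\B(S,H)$, and this function is nonconstant if
$\alpha\in\Delta_S$. When no such $\alpha\in\Delta_S$ exists, projective lines
in $\B(S,H)$ connect all the torus fixed points.

For nilpotent elements we prove \cite[Theorem 2]{P15}, as Theorem \ref{connN}.

\begin{THM}\label{B}
If $N\in\fg$ is nilpotent, then $\B(N,H)$ is rationally connected for every
Hessenberg space $H$.
\end{THM}

Here we keep one observation from \cite{P15}, but we apply it in a way that
needs neither the Weyl group nor the Bruhat decomposition.

Section \ref{prelim} fixes notation and lists the standard facts we use.
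Theorem \ref{A} is proved in Section \ref{ss} and Theorem \ref{B} in Section
\ref{nilp}.

\section{Preliminaries}\label{prelim}

Choose a maximal torus $T\subseteq B$, let $U$ be the unipotent radical of $B$,
and write $\ft$ and $\fu$ for their Lie algebras. Let
$\Phi\supseteq\Phi^+\supseteq\Delta$ be the roots, positive roots and simple
roots. Choose root vectors $E_\gamma\in\fg_\gamma$ so that
$h_\gamma=[E_\gamma,E_{-\gamma}]$ is the coroot of $\gamma$. For $w$ in the
Weyl group $W$, with representative $\dot w$, put $x_w=\dot w\cdot\fb$.

We will use the following facts. See \cite{Bo} for (F1) and (F2), and
\cite[\S10.4, Lemma B]{Hu} for (F3).
\begin{enumerate}
\item[(F1)] Each Borel subalgebra is its own normalizer, and $\fb$ is the only
one containing $\fu$. The variety $\B$ is projective, and $G\to\B$ has
Zariski-local sections.
\item[(F2)] We have $\B=\bigcup_{w\in W}U\cdot x_w$. For $\alpha\in\Delta$, the
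curve $\exp(tE_{-\alpha})\cdot\fb$ tends to $x_{s_\alpha}$ as $t\to\infty$.
\item[(F3)] In an irreducible root system, the Weyl group orbit of any root
has the same span as the whole root system.
\item[(F4)] A regular function on a connected projective variety is constant.
A morphism from a nonempty open subset of $\PP^1$ to a projective variety
extends to $\PP^1$.
\end{enumerate}

A Hessenberg space $H$ is $B$-stable because $B$ is connected. In particular it
is the sum of $\ft$ and some root spaces. For $x=g\cdot\fb$, the subspace
$H_x=g\cdot H$ depends only on $x$, and it contains the Borel subalgebra $x$.
In this notation
\[
   \B(X,H)=\{x\in\B: X\in H_x\}.
\]
This is a closed subvariety of $\B$, possibly reducible, and
$g\cdot\B(X,H)=\B(g\cdot X,H)$. We may therefore replace $X$ by a conjugate.

\begin{defn}
Two points of a variety $Y$ are \emph{linked} in $Y$ if they are joined by a
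finite chain of images of morphisms $\PP^1\to Y$. We call $Y$ \emph{rationally
connected} if any two of its points are linked.
\end{defn}

This is the meaning of the term in \cite{P15}. The property is also called
rational chain connectedness, and it implies connectedness.

\section{Semisimple Hessenberg Varieties}\label{ss}

The obstruction to connectedness is a $B$-invariant linear form on $H$. For
$\alpha\in\Delta$, choose a linear form $\omega_\alpha$ on $\fg$ that vanishes
on every root space and satisfies $\omega_\alpha(h_\beta)=\delta_{\alpha\beta}$
for all $\beta\in\Delta$.

\begin{lem}\label{invariant}
If $E_{-\alpha}\notin H$, then the restriction of $\omega_\alpha$ to $H$ is
$B$-invariant.
\end{lem}

\begin{proof}
Since $B$ is connected, it suffices to show that
$\{Z\in\fb:\omega_\alpha([Z,H])=0\}$ is all of $\fb$. This set is a subalgebra,
being the annihilator of a vector in the $\fb$-module $H^*$. It contains $\ft$,
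because $[\ft,H]$ is a sum of root spaces. For $\beta\in\Delta$ and $A\in H$ we
have
\[
   \omega_\alpha([E_\beta,A])=c\,\omega_\alpha(h_\beta),
\]
where $c$ is the coefficient of $E_{-\beta}$ in $A$. The first factor vanishes
if $\beta=\alpha$, and the second vanishes if $\beta\ne\alpha$. So the
subalgebra contains $\ft$ and all simple root vectors, and these generate
$\fb$.
\end{proof}

\begin{thm}\label{connS}
For a semisimple element $S\in\fg$ and a Hessenberg space $H$, the following
are equivalent.
\begin{enumerate}
\item[(a)] $\B(S,H)$ is connected.
\item[(b)] $E_{-\alpha}\in H$ for every $\alpha\in\Delta_S$.
\item[(c)] $\B(S,H)$ is rationally connected.
\end{enumerate}
\end{thm}

\begin{proof}
Conjugation does not change $\Delta_S$, so assume $S\in\ft$. Put
$S_w=w^{-1}\cdot S\in\ft$. Then $\B(S,H)$ is $T$-stable and contains every
$x_w$. The element $S$ centralizes $\fg(\alpha)$ exactly when all roots of
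$\fg(\alpha)$ vanish on $S$. Hence (F3) gives, for $\alpha\in\Delta$,
\begin{equation}\label{DS}
   \alpha\notin\Delta_S\iff\alpha(S_w)=0\ \text{ for all }w\in W.
\end{equation}

(a)$\Rightarrow$(b). Suppose $\alpha\in\Delta$ and $E_{-\alpha}\notin H$. By
Lemma \ref{invariant}, the formula
\[
   f(g\cdot\fb)=\omega_\alpha(g^{-1}\cdot S)
\]
defines a function on $\B(S,H)$. It is regular by (F1), and so constant by
(F4). Since $S_{ws_\alpha}=s_\alpha\cdot S_w=S_w-\alpha(S_w)h_\alpha$, we get
\[
   0=f(x_w)-f(x_{ws_\alpha})=\alpha(S_w)\quad\text{for all }w\in W.
\]
Thus $\alpha\notin\Delta_S$ by \eqref{DS}.

(b)$\Rightarrow$(c). Let $\lambda:\C^*\to T$ be a cocharacter that pairs
positively with all positive roots. Write a given point of $\B(S,H)$ as
$x=u\cdot x_w$ with $u\in U$. The curve
$\lambda(t)\cdot x=\lambda(t)u\lambda(t)^{-1}\cdot x_w$ lies in $\B(S,H)$ and
tends to $x_w$ as $t\to0$. So $x$ is linked to $x_w$, by (F4).

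Next, for $w\in W$ and $\alpha\in\Delta$ we have
\[
   \exp(-tE_{-\alpha})\cdot S_w=S_w-t\,\alpha(S_w)E_{-\alpha}.
\]
This lies in $H$, by (b) if $\alpha\in\Delta_S$ and by \eqref{DS} otherwise. The
curve $\dot w\exp(tE_{-\alpha})\cdot\fb$ therefore lies in $\B(S,H)$, and by
(F2) it links $x_w$ to $x_{ws_\alpha}$. As the simple reflections generate $W$,
all the points $x_w$ are linked to each other.

(c)$\Rightarrow$(a) is immediate.
\end{proof}

If $\Phi$ is irreducible and $S$ is not central, then $\Delta_S=\Delta$. This
completes the proof of Theorem \ref{A}.

\begin{rem}\label{reducible}
In \cite{P15}, the condition that $H$ contain all negative simple root spaces
is stated for any noncentral $S$ in a reductive Lie algebra. The proof uses the
highest root, so it presupposes that $\Phi$ is irreducible. Some such hypothesis
is needed. Take $\fg=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$,
$S=(\operatorname{diag}(1,-1),0)$ and $H=\mathfrak{sl}_2\oplus\fb_2$, where
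$\fb_2$ is the Borel subalgebra of the second factor. Then
$\B(S,H)=\PP^1\times\PP^1$ is connected, although $S$ is not central and $H$
omits a negative simple root space.
\end{rem}

The curves in (b)$\Rightarrow$(c) are well known. For regular $S$, the torus
flow is used in \cite{dMPS}, and the lines are among the edges of the GKM graph
\cite[\S8]{AHMMS}. The corresponding criterion for that graph to be connected
in type $A$ is noted in \cite{AMS}. The main saving over \cite{P15} comes from
the function $f$. When $H=\fb$, it is a coordinate of the map to $\ft$ in
Grothendieck's simultaneous resolution. For $\fg=\mathfrak{gl}_n$ it has a
concrete meaning. If $H$ omits the $k$th negative simple root space, then $S$
preserves the $k$-dimensional member of each flag in $\B(S,H)$, and $f$ is the
trace of $S$ on that subspace, up to an additive constant.

\section{Nilpotent Hessenberg Varieties}\label{nilp}

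Tits connected the points of a Springer fiber $\B(N,\fb)$ by chains of
projective lines (see \cite[\S10]{J}). Precup's argument for general $H$ rests
on the observation that the root subgroup of a sufficiently high root changes
$N$ only by an element of the Borel subalgebra at hand
\cite[Lemma 4.3]{P15}. For each point, she conjugates $N$, chooses a maximal
root in an inversion set, computes a limit in a smaller Schubert cell, and
inducts on length. In type $A$, connectedness can also be deduced from affine
pavings; see \cite[Theorem 6.5]{JP} for an argument of this kind for the
related varieties defined by ideals of $\fb$ contained in $\fu$.

We use Precup's observation, but with one list of roots for all points, and we
never compute a limit. We only need to know that the limit is a fixed point.
Passing to fixed points along a normal series is the familiar device behind
Borel's fixed point theorem \cite{Bo}. Compare also Horrocks's work on the
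connectedness of fixed loci of additive group actions \cite{Ho}.

\begin{lem}\label{flow}
Let $Z\in\fu$, and let $Y\subseteq\B$ be a closed subvariety stable under
$\exp(tZ)$ for all $t\in\C$. Then every $x\in Y$ is linked in $Y$ to a Borel
subalgebra containing $Z$.
\end{lem}

\begin{proof}
By (F4), the map $t\mapsto\exp(tZ)\cdot x$ extends to $\varphi:\PP^1\to Y$.
Letting $t\to\infty$ in $\exp(sZ)\cdot\varphi(t)=\varphi(s+t)$ shows that every
$\exp(sZ)$ fixes $\varphi(\infty)$. So $Z$ normalizes $\varphi(\infty)$, and
lies in it by (F1).
\end{proof}

\begin{thm}\label{connN}
For every nilpotent $N\in\fg$ and every Hessenberg space $H$, any two points of
$\B(N,H)$ are linked.
\end{thm}

\begin{proof}
After conjugating, assume $N\in\fu$. List the positive roots
$\gamma_1,\dots,\gamma_m$ in order of weakly decreasing height. Let $\fu_i$ be
the span of $E_{\gamma_1},\dots,E_{\gamma_i}$, with $\fu_0=0$. Bracketing with
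$\fu$ raises height, so $[\fu,\fu_i]\subseteq\fu_{i-1}$. Consider the closed
subvarieties
\[
   Y_i=\{x\in\B(N,H):\fu_i\subseteq x\}.
\]
We have $Y_0=\B(N,H)$, and $Y_m=\{\fb\}$ by (F1).

Let $x\in Y_{i-1}$ and $u=\exp(tE_{\gamma_i})$. Then $u\cdot x$ contains
$u\cdot\fu_{i-1}=\fu_{i-1}$. Moreover
\[
   u^{-1}\cdot N\in N+\fu_{i-1}\subseteq N+x\subseteq H_x,
\]
so $N\in H_{u\cdot x}$. Thus $Y_{i-1}$ is stable under $\exp(tE_{\gamma_i})$.
By Lemma \ref{flow}, each point of $Y_{i-1}$ is linked in $Y_{i-1}$ to a point
of $Y_i$. Taking $i=1,\dots,m$ in turn links every point of $\B(N,H)$ to $\fb$.
\end{proof}

\end{document}
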